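# Reflection groups on manifolds without the discreteness hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky, Kriegl, Losik and Michor showed that a discrete isometry group generated by dissecting reflections is a Coxeter group, and that the manifold can be rebuilt from a chamber. We remove the discreteness hypothesis. A Lie group that acts properly and effectively on a connected topological manifold, and is topologically generated by dissecting reflections, is the product of a Coxeter group with finitely many explicit groups of motions of spheres, Euclidean spaces and hyperbolic spaces. It has a strict fundamental domain. In the Riemannian case we classify all such actions up to equivariant isometry.

## 1. Introduction

Manifolds and Lie groups are Hausdorff and second countable. Manifolds have no boundary unless stated otherwise. Lie groups may be discrete, and Coxeter groups may have countably many generators.

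A **reflection** of a connected manifold $M$ is an involution $s$ such that $M\setminus M^s$ is disconnected. Thus our reflections are the *dissecting* reflections of [AKLM]. The fixed set $M^s$ is the **mirror** of $s$. Its complement has two components (Lemma 2), the **halves** of $s$.

### Known results

Let $G$ be a discrete group of isometries of a complete connected Riemannian manifold $M$, generated by reflections. The main theorem of [AKLM] (3.5, 3.8, 4.5) says that $G$ is a Coxeter group, that a closed chamber $C$ is a copy of $M/G$, and that $M$ is recovered as
$$\mathcal U(G,C)=(G\times C)/\sim,\qquad (g,x)\sim(h,y)\iff x=y\text{ and }g^{-1}h\in G_x .$$
Topological versions are due to Straume [St] and Davis [Da]; see also [Gu, Ho]. Fang and Grove [FG] classified cocompact reflection groups in nonnegative curvature. Choi and Gong [CG] recently proved a converse: a smooth proper effective action of a discrete group with a strict fundamental domain is generated by elements fixing hypersurfaces. All these results assume that the group is discrete.

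Without discreteness, the results I know concern special spaces.

* An infinite, closed, irreducible subgroup of $O(d)$ topologically generated by reflections equals $O(d)$ (Eaton and Perlman [EP]).
* The simply connected irreducible non-flat Riemannian symmetric spaces with a reflection are the spheres and real hyperbolic spaces. This is due to Iwahori and Szenthe (see [AKLM, 2.6]). Neeb and Ólafsson [NO] extended it to non-Riemannian symmetric spaces.
* Nikolayevsky [Ni] described the simply connected Riemannian homogeneous spaces with a totally geodesic hypersurface.

### New results

A **model** is one of the following transitive actions.

| type | group | space |
|---|---|---|
| spherical | $O(d+1)$ | unit sphere $S^d$, $d\ge1$ |
| hyperbolic | $\operatorname{Isom}(H^d)$ | $H^d$, $d\ge2$ |
| Euclidean | $\mathbb R^d\rtimes K$, with $K=O(d)$ or a finite irreducible reflection group | $\mathbb R^d$, $d\ge1$ |

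The hyperplane reflections in a model group are called **standard**.

**Theorem A.** *Let a Lie group $G$ act continuously, effectively and properly on a connected topological manifold $M$. Suppose that the reflections in $G$ generate a dense subgroup. Then:*

1. *$G=W\times N_1\times\dots\times N_k$, where $W$ is a discrete Coxeter group and each $N_i$ is the group of a model $(N_i,Y_i)$. The reflections in $G$ are the conjugates of the Coxeter generators of $W$ and the standard reflections of the $N_i$. In particular they generate $G$.*
2. *For $x_0$ in a dense open subset of $M$, the intersection $C$ of all closed halves containing $x_0$ meets each orbit exactly once. The natural maps $C\to M/G$ and $\mathcal U(G,C)\to M$ are homeomorphisms.*
3. *Every stabilizer $G_x$ is generated by reflections. Every orbit has the form $W/W_x\times\prod_{i\in I}Y_i$, where $I$ contains all non-spherical indices.*

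*Conversely, every product as in (1) occurs, as a closed group of isometries of a Riemannian manifold.*

The discrete theorem is the case $k=0$. Theorem A applies to every closed group of Riemannian isometries that is topologically generated by reflections, since closed isometry groups are Lie groups acting properly. In that setting we also determine the metric.

**Warping data** consist of the following.

* Models $(N_i,Y_i)$, $1\le i\le k$, with their standard metrics $g_i$, and a set $J$ of spherical indices.
* A connected Riemannian manifold $\Sigma$ with a discrete isometry group $W'=W\times\prod_{i\in J}\langle\sigma_i\rangle$, where $W$ is generated by reflections and each $\sigma_i$ is a reflection.
* Smooth functions $f_1,\dots,f_k$ on $\Sigma$, with $f_i$ invariant under $W$ and under $\sigma_j$ for $j\ne i$. For $i\notin J$ we require $f_i>0$. For $i\in J$ we require $f_i\circ\sigma_i=-f_i$, $f_i^{-1}(0)=\Sigma^{\sigma_i}$, and $|df_i|=1$ on $\Sigma^{\sigma_i}$.

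Put $\Sigma_+=\{f_1\ge0,\dots,f_k\ge0\}$. Let $\widehat M$ be $\Sigma_+\times Y_1\times\dots\times Y_k$ with the factor $Y_i$ collapsed to a point over each zero of $f_i$.

**Theorem B.**

1. *For all warping data, $\widehat M$ is a connected smooth manifold on which*
$$g_\Sigma+f_1^2g_1+\dots+f_k^2g_k$$
*defines a smooth Riemannian metric, complete if $\Sigma$ is. The group $W\times\prod N_i$ is a closed group of isometries of $\widehat M$ generated by reflections.*
2. *Let $M$ be a connected Riemannian manifold, and let $G\subset\operatorname{Isom}(M)$ be the closure of any group generated by reflections. Then $(M,G)$ is equivariantly isometric to one of these examples. Here $\Sigma$ is a closed totally geodesic submanifold of $M$ meeting all orbits orthogonally, $C$ is a closed chamber of $W'$ in $\Sigma$, and $M/G$ is isometric to $\Sigma/W'$.*

It follows that the discreteness hypothesis of [AKLM] is automatic outside an explicit class of manifolds. The **spin** of a manifold $B$ with possibly empty boundary is $B\times S^1$ with each circle over $\partial B$ collapsed to a point.

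**Corollary C.** *Let $\Gamma$ be any group of isometries of a connected Riemannian manifold $M$ that is generated by reflections. Then $\Gamma$ is a discrete Coxeter group, unless $M$ is homeomorphic to $B\times\mathbb R$ or to the spin of $B$, for a connected smooth manifold $B$ (with boundary allowed in the second case). Each of these exceptional manifolds has a metric with a non-discrete $\Gamma$.*

Call an isometric involution a **weak reflection** if its fixed set has a component of codimension one. The next statement extends [AKLM, 3.6].

**Corollary D.** *Let $G$ be a closed group of isometries of a complete connected Riemannian manifold. The subgroup generated by all weak reflections in $G$ is a quotient of a product as in Theorem A(1).*

Properness cannot be dropped from Theorem A: the linear reflections of $\mathbb R^3$ generate $\{\det=\pm1\}$. The Hilbert–Smith conjecture, whose proof is announced in [OA], would allow "Lie" to be replaced by "second countable locally compact". We do not use it.

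The main tool is Lemma 3. It shows that a reflection either centralizes the identity component of $G$ or preserves all its orbits, which splits off $W$. We then classify the remaining factor on one generic orbit, and use Lemma 3 again to extend the coordinates of that orbit to all of $M$.

## 2. Mirrors and halves

In this section $G$ is any Lie group acting continuously, effectively and properly on a connected manifold $M$. Let $L$ be its identity component and $R$ its set of reflections. We use the following result.

**Newman's theorem [Ne].** *A periodic homeomorphism of a connected manifold that fixes a nonempty open set pointwise is the identity.*

A fixed point of a compact subgroup has arbitrarily small invariant connected open neighbourhoods. A nontrivial compact Lie group contains an element of prime order.

**Lemma 1.** *Let $K\subset G$ be a compact subgroup containing an involution $s$. Let $U$ be a connected $K$-invariant open set, and $Z\subset U$ a relatively closed set of $K$-fixed points. If $U\setminus Z$ is disconnected, then it has two components, $s$ exchanges them, and $K=\{1,s\}$.*

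*Proof.* Let $g\in K$ have prime order, and let $\Omega$ be the union of the $\langle g\rangle$-translates of one component of $U\setminus Z$. The map equal to $g$ on $\Omega\cup Z$ and to the identity on $U\setminus\Omega$ is a periodic homeomorphism of $U$. By Newman's theorem on $M$, it is not the identity. By Newman's theorem on $U$, the set $U\setminus\Omega$ has empty interior. So $\langle g\rangle$ is transitive on the components.

Taking $g=s$ shows that there are two components. The stabilizer in $K$ of one of them has no element of prime order, so it is trivial. ∎

**Lemma 2.** *Let $s\neq t$ be reflections.*

(a) *$s$ has two halves and exchanges them. The mirror $M^s$ is nowhere dense and is the boundary of each half.*

(b) *$M^s\cap M^t$ does not disconnect any connected open set. In particular $M^s\not\subset M^t$.*

(c) *An element of $G$ commutes with $s$ if and only if it preserves $M^s$. If $t$ commutes with $s$, it preserves each half of $s$.*

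(d) *$R$ is closed, and a compact subset of $G$ meets only finitely many $L$-conjugacy classes in $R$.*

*Proof.* (a) This follows from Lemma 1 and Newman's theorem.

(b) Put $Z=M^s\cap M^t$. If $Z\neq\emptyset$, then $\overline{\langle s,t\rangle}$ is compact. By Lemma 1, each $z\in Z$ has arbitrarily small neighbourhoods $U$ with $U\setminus Z$ connected. Suppose $V$ is connected and open and $V\setminus Z$ is the disjoint union of two nonempty open sets. Since $Z$ is nowhere dense, their closures cover $V$, so they meet at some $z\in Z\cap V$. This contradicts the local statement.

(c) The reflection $gsg^{-1}$ has mirror $gM^s$, so the first claim follows from (b). If $t$ exchanged the halves of $s$, we would have $M^t\subset M^s$.

(d) Let $a^2=b^2=1$ with $b$ close to $a$. Write $ba=\exp\xi$ with $\xi$ small. Since $a$ inverts $ba$, we have $\operatorname{Ad}(a)\xi=-\xi$. Hence $b=\exp(\xi/2)\,a\exp(-\xi/2)$. So each $L$-class in the closed set $\{g:g^2=1\}$ is relatively open, and both claims follow. ∎

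**Lemma 3.** *Let $s\in R$, and let $B\subset G$ be a closed subgroup normalized by $s$.*

(a) *If $B$ is compact or connected, and some $B$-orbit lies in a half $H$ of $s$, then $B$ preserves $H$ and centralizes $s$.*

(b) *If $B$ is connected and does not centralize $s$, then every $B$-orbit meets $M^s$ and is $s$-invariant.*

*Proof.* A $B$-orbit that meets $M^s$ is $s$-invariant, because $s$ normalizes $B$.

(a) Let $V=\{x:Bx\subset H\}$. If $B$ is compact, $V$ is open. If $B$ is connected, then $V=\{x\in H:sx\notin Bx\}$, which is open by properness.

Let $x\in\overline V\cap H$. Then $Bx\subset\overline H$. If $Bx$ met $M^s$, it would contain $sx$, which is not in $\overline H$. So $x\in V$. Thus $V$ is nonempty, open and closed in $H$, and $V=H$. Now apply Lemma 2(c).

(b) An orbit missing $M^s$ would lie in a half, contradicting (a). ∎

## 3. The Coxeter factor

The next proposition is the classical chamber argument [Bo, Da, AKLM]. We include it because we must use it before knowing that the group is discrete.

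We use Bourbaki's criterion [Bo, IV.1.7]. Let a group $W$ be generated by a set $S$ of involutions. Suppose subsets $P_s\subset W$, $s\in S$, satisfy:

* $1\in P_s$ and $P_s\cap sP_s=\emptyset$;
* if $s'\in S$, $w\in P_s$ and $ws'\notin P_s$, then $s=ws'w^{-1}$.

Then $(W,S)$ is a Coxeter system and $P_s=\{w:\ell(sw)>\ell(w)\}$.

**Proposition 4.** *Let $T\subset R$ be invariant under conjugation by $W=\langle T\rangle$, and suppose its mirrors form a locally finite family. Let $Q$ be a chamber, that is, a component of the complement of these mirrors. Then:*

1. *There is a Coxeter system $(W,S)$ such that $T$ is the set of conjugates of elements of $S$, and each $s\in S$ fixes a point of $\overline Q$.*
2. *If $w\neq1$, some mirror of $T$ separates $Q$ from $wQ$.*
3. *The sets $w\overline Q$ form a locally finite cover of $M$. The set $\overline Q$ is the intersection of the closed halves of elements of $T$ that contain $Q$.*
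4. *If $x$ and $wx$ lie in $\overline Q$, then $w$ is a product of elements of $S$ fixing $x$.*

*Proof.* Let $M'$ be the set of points on at most one mirror. It is open and dense. It is connected, by repeated use of Lemma 2(b) on relatively compact connected open sets. In particular every mirror meets $M'$.

Let $p\in M^t\cap M'$. Apply Lemma 1 to a small connected $t$-invariant neighbourhood of $p$. This neighbourhood meets exactly two chambers, $t$ exchanges them, and no other mirror separates them.

Let $S$ be the set of $t\in T$ whose mirror meets $\overline Q\cap M'$. By the local description, $M'\cap\bigcup_{w\in\langle S\rangle}w\overline Q$ is open and closed in $M'$. So $\langle S\rangle$ is transitive on chambers, and each $t\in T$ is $\langle S\rangle$-conjugate into $S$. Hence $W=\langle S\rangle$.

Let $P_s$ be the set of $w$ for which $Q$ and $wQ$ lie in the same half of $s$. The only element of $T$ separating $wQ$ from $ws'Q$ is $ws'w^{-1}$. So Bourbaki's criterion applies and gives (1) and (2).

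A relatively compact connected open set meets finitely many mirrors, so by (2) it meets $wQ$ for only finitely many $w$. Since the union of the chambers is dense, the sets $w\overline Q$ form a locally finite cover.

Let $y\in w\overline Q$ lie in all closed halves containing $Q$. If $w\ne1$, choose $s\in S$ with $\ell(sw)<\ell(w)$. Then $s$ separates $Q$ from $wQ$, so $sy=y$ and $y\in sw\overline Q$. By induction on length, $y\in\overline Q$ and $w$ is a product of elements of $S$ fixing $y$. This proves (3), and $y=wx$ gives (4). ∎

Now assume that $R$ generates a dense subgroup of $G$. Let $R_0$ be the set of reflections that centralize $L$, and put
$$R_1=R\setminus R_0,\qquad W=\langle R_0\rangle,\qquad N=\langle L,R_1\rangle .$$

**Proposition 5.** *Proposition 4 applies to $T=R_0$. The group $W$ is discrete and $G=W\times N$. The group $N$ has the same orbits as $L$, preserves each chamber of $R_0$, and is topologically generated by $R_1$.*

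*Proof.* By properness, the reflections whose mirrors meet a given compact set lie in a compact subset of $G$. The $L$-classes in $R_0$ are single points. So the mirrors of $R_0$ are locally finite by Lemma 2(d).

By Lemma 3(b), each $s\in R_1$ preserves every $L$-orbit. So $N$ and $L$ have the same orbits. The connected group $L$ preserves every mirror, half and chamber of $R_0$, and hence so does $N$.

Therefore $N$ commutes with $W$ by Lemma 2(c), and $W\cap N=1$ by Proposition 4(2). Since $N$ is open, $W$ is discrete. The subgroup $WN$ is open and dense, so it equals $G$. Projecting to $N$ gives the last claim. ∎

## 4. Transitive groups

In a Euclidean vector space, $s_\alpha$ denotes the reflection in $\alpha^\perp$, and $u\wedge v$ denotes the skew map $w\mapsto\langle u,w\rangle v-\langle v,w\rangle u$. The skew maps negated by conjugation with $s_\alpha$ are exactly the maps $\alpha\wedge v$.

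The following lemma is essentially the theorem of [EP].

**Lemma 6.** *Let $\Phi$ be a closed set of unit vectors with $s_\alpha\Phi=\Phi$ for all $\alpha\in\Phi$. Its span is an orthogonal sum $\bigoplus V_i$ with $\Phi\subset\bigcup V_i$, and the $s_\alpha$ generate $\prod K_i$. Each $K_i$ is $O(V_i)$ or a finite irreducible reflection group on $V_i$. Every reflection in $K_i$ is some $s_\alpha$ with $\alpha\in\Phi$.*

*Proof.* Split $\Phi$ into the components of its non-orthogonality graph. We may assume there is one component, with span $V$. If $\Phi$ is finite, the statement is standard [Hu, 1.2, 1.14].

Let $\Phi$ be infinite, and let $\mathfrak f$ be the Lie algebra of its stabilizer in $O(V)$. Some $s_\alpha$ is a limit of other $s_\beta$. As in the proof of Lemma 2(d), $\mathfrak f$ then contains a nonzero $\alpha\wedge v$. So there is a subspace $E$ of dimension at least 2 with $\mathfrak{so}(E)\subset\mathfrak f$ and with unit sphere in $\Phi$. Take $E$ maximal.

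If $E\ne V$, there is $\beta\in\Phi$ outside $E\cup E^\perp$. Then $E$ and $s_\beta E$ are distinct hyperplanes of $E'=E\oplus\mathbb R\beta$. The algebra $\mathfrak f$ contains $\mathfrak{so}(E)$ and $\mathfrak{so}(s_\beta E)$. Since $\mathfrak{so}(E')/\mathfrak{so}(E)\cong E$ is an irreducible $\mathfrak{so}(E)$-module, $\mathfrak f$ contains $\mathfrak{so}(E')$. This contradicts maximality. So $\Phi$ is the unit sphere of $V$. ∎

**Proposition 7.** *Let a Lie group $N$ act effectively, properly and transitively on a connected manifold $X$. Let $T$ be a conjugation-invariant set of reflections generating a dense subgroup. Then $(N,X)$ is a product of models, and $T$ is the set of standard reflections of the factors.*

*Proof.* Fix $x\in X$, with compact stabilizer $P$. Give $X=N/P$ its smooth structure and an invariant metric. Choose a $P$-invariant splitting $\mathfrak n=\mathfrak p\oplus\mathfrak m$. Identify $\mathfrak m$ with $T_xX$, so that $P\subset O(\mathfrak m)$ and $\mathfrak p\subset\mathfrak{so}(\mathfrak m)$.

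The mirror of an element of $T\cap P$ separates small balls about $x$, so this element is a linear reflection of $\mathfrak m$. Let $\Phi$ be the set of unit vectors $\alpha$ with $s_\alpha\in T\cap P$. It is $P$-invariant, and it is closed by the proof of Lemma 2(d). Lemma 6 gives
$$\mathfrak m=\mathfrak m_0\oplus V_1\oplus\dots\oplus V_k,\qquad K=\prod K_i\subset P,$$
where $\mathfrak m_0$ is the fixed space of $K$. Put $\mathfrak a=\mathfrak k\oplus V_1\oplus\dots\oplus V_k$.

**Step 1: $\mathfrak a$ is an ideal, and is the Lie algebra of a product of models.**

The $(-1)$-eigenspace of $\operatorname{Ad}(s_\alpha)$ is
$$\mathfrak n_\alpha=\mathbb R\alpha\oplus\big(\mathfrak p\cap(\alpha\wedge\mathfrak m)\big).$$
If $0\ne\alpha\wedge v\in\mathfrak p$, then the unit circle in the plane of $\alpha$ and $v$ lies in $\Phi$. This plane therefore lies in some $V_i$ with $K_i=O(V_i)$, and $\alpha\wedge v\in\mathfrak k$. It follows that $\mathfrak a=\sum_\alpha\mathfrak n_\alpha$, and hence $\mathfrak n=\mathfrak a\oplus\mathfrak n^K$.

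Let $\alpha,\beta\in\Phi$ be independent. Then
$$\operatorname{Ad}(s_\alpha)[\alpha,\beta]=[-\alpha,\ \beta-2\langle\alpha,\beta\rangle\alpha]=-[\alpha,\beta],$$
and likewise for $s_\beta$. Thus
$$[\alpha,\beta]\in\mathfrak n_\alpha\cap\mathfrak n_\beta=\mathfrak p\cap\mathbb R(\alpha\wedge\beta).$$
So $[V_i,V_j]=0$ for $i\ne j$, and $[V_i,V_i]=0$ if $K_i$ is finite. If $K_i=O(V_i)$, transitivity on orthonormal pairs gives $[u,v]=c_i\,u\wedge v$ on $V_i$, for a constant $c_i$.

These are the brackets of a product $\widetilde N=\prod\widetilde N_i$ of model groups, with stabilizer $K$ at a base point $o$. It acts on a product $\widetilde Y=\prod\widetilde Y_i$ of simply connected space forms, scaled so that $T_o\widetilde Y=\bigoplus V_i$. The non-flat factors have dimension at least 2.

In particular $\mathfrak a$ is a subalgebra. Since $[\mathfrak n^K,\mathfrak n_\alpha]\subset\mathfrak n_\alpha$, it is an ideal. Let $A$ be the corresponding connected subgroup, which we do not yet know to be closed. The identity component of $N$ is $N^0=A\langle\exp\mathfrak n^K\rangle$, and it is transitive on $X$.

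Each element of $T$ has a fixed point, so it is $N^0$-conjugate to some $s_\alpha$. Since $\exp\mathfrak n^K$ centralizes $s_\alpha$, it is in fact $A$-conjugate to $s_\alpha$. Therefore $AK$ is dense in $N$, and $\Lambda=Ax$ is dense in $X$.

**Step 2: $AK$ acts on $\Lambda$ as a product of models.**

Let $\widetilde A$ be the simply connected group with Lie algebra $\mathfrak a$. Then $\widetilde A\rtimes K$ maps onto both $\widetilde N$ and $AK$. The stabilizer of $o$ in $\widetilde A$ is connected, because $\widetilde Y$ is simply connected. On this stabilizer both maps take values in $K$ and agree. So the second map factors through a homomorphism $\widetilde N\to AK$ that is the identity on $K$.

Give $\Lambda$ its structure as a homogeneous immersed submanifold. Since $\mathfrak a\cap\mathfrak p=\mathfrak k$, we obtain an equivariant Riemannian covering $q:\widetilde Y\to\Lambda$. Its deck group $\Pi$ is discrete and normalized by $\widetilde N$, so it centralizes $\widetilde N^0$.

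An element $\gamma\in\Pi$ is therefore determined by $\gamma o$, which is fixed by $K^0$. It follows that $\gamma$ acts factorwise: by $\pm1$ on spheres, trivially on hyperbolic factors, and by translations on flat factors.

Fix $\alpha\in\Phi\cap V_i$ and put $s=s_\alpha$. The preimages $\Omega_\pm\subset\widetilde Y$ of the two halves of $s$ in $X$ are disjoint, open and $\Pi$-invariant. Every $\gamma s$ with $\gamma\in\Pi$ exchanges them. The complement of their union is
$$F=\bigcup_{\gamma\in\Pi}\operatorname{Fix}(\gamma s).$$
If $\gamma s$ fixes $y$, then $F$ agrees with $\operatorname{Fix}(\gamma s)$ near $y$, since $q$ is locally injective. Also $\gamma s\neq1$, since $\Pi$ acts freely. So $\operatorname{Fix}(\gamma s)$ separates a small ball about $y$ and has codimension one. By the description of $\Pi$, this forces $\gamma=1$ if $\widetilde Y_i$ is not flat, and forces $\gamma$ to be a translation in $\mathbb R\alpha$ if $\widetilde Y_i$ is flat.

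Suppose $\widetilde Y_i$ is not flat. Then $\Omega_\pm$ are the two halves of $s$ in $\widetilde Y$. As $\Pi$ preserves them, no element of $\Pi$ acts antipodally on $\widetilde Y_i$. Hence $\Pi$ consists of translations of the flat part.

Suppose $\widetilde Y_i$ is flat, and write $\Pi\cap\mathbb R\alpha=\mathbb Zc\alpha$ with $c\ge0$. Then $F=\{y:\langle y_i,\alpha\rangle\in\frac c2\mathbb Z\}$. The components of its complement belong alternately to $\Omega_+$ and $\Omega_-$. Since $\Pi$ preserves $\Omega_+$, we get $\langle\gamma,\alpha\rangle\in c\mathbb Z$ for all $\gamma\in\Pi$. Thus the orthogonal projection $p_\alpha$ onto $\mathbb R\alpha$ maps $\Pi$ into $\Pi$.

If $\dim V_i\ge2$, there is $\beta\in\Phi$ with $0<|\langle\alpha,\beta\rangle|<1$. For all $m$,
$$(p_\alpha p_\beta)^mp_\alpha\gamma=\langle\alpha,\beta\rangle^{2m}p_\alpha\gamma\in\Pi,$$
so discreteness gives $p_\alpha\gamma=0$.

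Consequently $\Pi$ is the direct sum of its intersections with the one-dimensional $V_i$. Dividing by $\Pi$ only replaces some models $(\mathbb R\rtimes O(1),\mathbb R)$ by $(O(2),S^1)$. So $\Lambda=\prod Y_i$, and $AK$ acts on it through a product $\prod N_i$ of model groups.

**Step 3: $\Lambda=X$.**

By Step 2, $K$ has finitely many fixed points in $\Lambda$. Near $x$, the set $X^K$ is a submanifold with tangent space $\mathfrak m_0$ at $x$. So the action map $A\times X^K\to X$ is a submersion at $(a,y)$ for all $y$ near $x$.

If $\mathfrak m_0\ne0$, choose a nonempty open subset $U$ of $X^K$ near $x$ that misses $\Lambda$. Then $AU$ is open and misses $\Lambda$, contradicting density.

So $\mathfrak m_0=0$ and $\Lambda$ is open. Since $A$ is normal in $N^0$, all $A$-orbits are open, and $\Lambda=X$. The group $AK=\prod N_i$ is closed in $\operatorname{Isom}(X)$ and dense in $N$, so it equals $N$. Finally, $T$ consists of the conjugates of the $s_\alpha$, and these are the standard reflections. ∎

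## 5. Proof of Theorem A

Keep the notation of Proposition 5, and fix a chamber $Q$ of $R_0$.

### The group

The set $R_1$ has countably many $L$-classes by Lemma 2(d). Choose a representative of each. The centre of $N$ has countably many elements of finite order, since its $m$-torsion is discrete for every $m$. By the theorems of Newman and Baire, there is $x_0\in Q$ fixed by none of the representatives and by no nontrivial central element of finite order.

Put $X=Nx_0=Lx_0$. Every $s\in R_1$ acts nontrivially on $X$. So $X$ meets both halves of $s$, and $s$ is a reflection of $X$.

The kernel of the action of $N$ on $X$ is compact and normal. It has one-point orbits in the halves of every $s\in R_1$. By Lemma 3(a) it centralizes $R_1$, so it is central in $N$. By the choice of $x_0$ it has no element of prime order, so it is trivial.

Proposition 7 now gives $N=\prod N_i$ and $X=\prod Y_i$, with $R_1$ the set of standard reflections. Together with Propositions 4 and 5, this proves (1).

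### Coordinates on $M$

Write $x_0=(o_1,\dots,o_k)$. For spherical $i$, put $Y_i^*=Y_i\cup\{0\}\subset\mathbb R^{d+1}$, where $d=\dim Y_i$. Otherwise put $Y_i^*=Y_i$.

**Lemma 8.** *There are $N$-equivariant, $W$-invariant maps $\pi_i:M\to Y_i^*$ with $\pi_i(x_0)=o_i$, continuous off $\pi_i^{-1}(0)$, with the following property. The halves in $M$ of a standard reflection of $N_i$ are the preimages under $\pi_i$ of its halves in $Y_i$.*

*Proof. Non-spherical case.* The compact group $N_x$ fixes a point $y\in Y_i$. Let $s\in N_i$ be a standard reflection fixing $y$. Let $B$ be the one-parameter group of translations along the geodesic through $y$ perpendicular to its hyperplane. By Lemma 3(b), $b^{-1}sb$ fixes $x$ for some $b\in B$. It then fixes $y$, which forces $b=1$. So $s$ fixes $x$.

These reflections generate $(N_i)_y$, whose only fixed point in $Y_i$ is $y$. Hence $y$ is the unique fixed point of $N_x$, and we put $\pi_i(x)=y$. This map is equivariant and $W$-invariant. A standard reflection of $N_i$ fixes $x$ if and only if it fixes $\pi_i(x)$.

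For continuity, let $x_m\to x$ and $y_m=\pi_i(x_m)$. By properness, the groups $(N_i)_{y_m}\subset N_{x_m}$ lie in one compact set. So the orbits $(N_i)_{y_m}o_i$ lie in one ball, and their circumcentres $y_m$ are bounded. Let $y$ be the limit of a subsequence. Each standard reflection fixing $y$ is a limit of standard reflections fixing $y_m$, so it fixes $x$. Therefore $y=\pi_i(x)$.

The preimages of the two halves of $s$ in $Y_i$ are now disjoint nonempty open sets covering $M\setminus M^s$. So they are the halves of $s$ in $M$.

*Spherical case.* For $0\ne v\in\mathbb R^{d+1}$, let $H_v$ be the half of $s_v$ in $M$ that meets $X$ in $\{\langle y_i,v\rangle>0\}$. Then $nH_v=H_{n_iv}$ for $n=(n_1,\dots,n_k)\in N$. The group $W$ preserves $H_v$ by Lemma 2(c). Fix $x\in M$ and put
$$E=\{0\}\cup\{v\neq 0:s_vx=x\}.$$

We claim that $E$ is a linear subspace. Let $u,w\in E$ be independent, and let $v\ne0$ lie in their span. The compact group $B=\overline{\langle s_us_w\rangle}$ fixes $x$ and is normalized by $s_v$. It moves $v$, so it preserves neither half of $s_v$. By Lemma 3(a), $x$ lies in neither half. Thus $v\in E$.

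Next apply Lemma 3(b) to the rotation group of any 2-plane and to $s_v$, with $v$ in that plane. It shows that $E$ meets every 2-plane nontrivially. So $E$ has codimension at most one.

If $E=\mathbb R^{d+1}$, put $\pi_i(x)=0$. Otherwise consider $\{v:x\in H_v\}$. This cone is open, because $x\in H_{nv}$ is equivalent to $n^{-1}x\in H_v$ for $n\in N_i$. It and its negative partition the complement of the hyperplane $E$. Hence there is a unique unit vector $\pi_i(x)$ such that
$$x\in H_v\iff\langle\pi_i(x),v\rangle>0 .$$
This equivalence gives all the claims. In particular it gives continuity, since open hemispheres generate the topology of the sphere. ∎

The stabilizer in $N_i$ of a point of $Y_i^*$ is generated by standard reflections. Lemma 8 therefore gives
$$N_x=\prod_i(N_i)_{\pi_i(x)}.\tag{5.1}$$

### The fundamental domain

In a model, the closed halves containing $o_i$ intersect in $\{o_i\}$. By Proposition 4(3) and Lemma 8,
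$$C=\{x\in\overline Q:\ \pi_i(x)\in\{o_i,0\}\text{ for all }i\},\tag{5.2}$$
where the value $0$ refers only to spherical indices.

Any point can be moved into $\overline Q$ by $W$, and then into $C$ by $N$.

Suppose $x$ and $wnx$ lie in $C$, with $w\in W$ and $n\in N$. Both $\pi_i(x)$ and $n_i\pi_i(x)$ lie in $\{o_i,0\}$, so they are equal. By (5.1), $nx=x$. By Proposition 4(4), $w$ is a product of reflections fixing $x$. So $C$ meets each orbit exactly once, and $G_x=W_x\times N_x$. With (5.1), this proves (3).

The map $G\times C\to M$ is proper. Indeed, suppose $w_mn_mc_m$ converges, with $c_m\in C$. This point lies in $w_m\overline Q$, so $w_m$ takes finitely many values. For non-spherical $i$, the points $(n_m)_io_i=\pi_i(w_mn_mc_m)$ converge. So $n_m$ stays in a compact set, and a subsequence of $(w_mn_m,c_m)$ converges.

Hence $G\times C\to M$ is a quotient map, and $\mathcal U(G,C)\cong M$. The projection $G\times C\to C$ induces a continuous inverse of $C\to M/G$.

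Finally, consider the dense open invariant set of points that lie on no mirror of $R_0$ and are fixed by no $N_i$. A point of $C$ in this set lies in $Q$ and has coordinates $o_i$. So it lies in the same closed halves as $x_0$. This proves (2) for every base point in that set.

### Realization

Let $(W,S)$ be a Coxeter system with $S$ countable. Take a connected surface $D$ with boundary circles indexed by $S$, and a metric that is a product near the boundary. Glue copies $wD$, $w\in W$, by attaching $wD$ to $wsD$ along the circle indexed by $s$.

The group $W$ acts properly and isometrically on the resulting connected surface. By [Bo, IV.1.7], the copies with $\ell(sw)>\ell(w)$ meet the other copies only along circles fixed by $s$. So each $s\in S$ is a reflection. The product of this surface with $\prod Y_i$ realizes $W\times\prod N_i$. ∎

The same gluing works for any countable group generated by involutions, such as the alternating group $A_5$, with the generators acting as weak reflections. So the dissecting hypothesis cannot be dropped from Theorem A.

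## 6. Proof of Theorem B

We use Whitney's theorem on even functions, in the following form (a special case of [Sc]). A smooth function of $(z,t_1,\dots,t_r)$ that is even in each $t_i$ is locally a smooth function of $(z,t_1^2,\dots,t_r^2)$.

### Part (1)

Let $p\in\Sigma_+$ and $I=\{i:f_i(p)=0\}$. In suitable normal coordinates at $p$, the commuting reflections $\sigma_i$, $i\in I$, change the signs of distinct coordinates. Let $z$ denote the other coordinates, and put $t_i=f_i$ for $i\in I$. Then $(z,t)$ is a chart in which $\sigma_i$ changes only the sign of $t_i$.

By invariance, the mixed coefficients of $g_\Sigma$ involving $dt_i$ are odd in $t_i$. The coefficient of $dt_i^2$ is even, and it equals $1$ on $\{t_i=0\}$ because $|df_i|=1$ there. Hence
$$g_\Sigma=\sum_{i\in I}dt_i^2+\beta,$$
where $\beta$ is a quadratic form in $dz$ and the $d(t_i^2)$, with coefficients smooth in $z$ and the $t_i^2$.

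Use $z$, the vectors $v_i=t_iy_i$ for $i\in I$, and the points $y_j$ for $j\notin I$ as coordinates on $\widehat M$. The transition maps are smooth, by Whitney's theorem and the smoothness of polar coordinates away from the origin. The metric becomes
$$\sum_{i\in I}|dv_i|^2+\beta+\sum_{j\notin I}f_j^2g_j,\qquad t_i^2=|v_i|^2 .$$
This is smooth, and it is positive definite at the points over $p$. Since $p$ was arbitrary, we have a Riemannian metric.

Folding along the mirrors of the $\sigma_i$ maps $\Sigma$ continuously onto $\Sigma_+$. So $\Sigma_+$ and $\widehat M$ are connected.

The projection $\widehat M\to\Sigma_+$ does not increase lengths. If $\Sigma$ is complete, a path of finite length in $\widehat M$ projects into a compact set. There the $f_i$ with $i\notin J$ have a positive lower bound, so the path stays in a compact set. Thus $\widehat M$ is complete.

The group $W\times\prod N_i$ acts effectively by isometries. It acts properly, because it does so on $\Sigma\times\prod_{i\notin J}Y_i$, to which $\widehat M$ maps equivariantly. So it is closed in $\operatorname{Isom}(\widehat M)$.

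A reflection of $\Sigma$ in $W$ is a reflection of $\widehat M$: pull back its halves. For a standard reflection $s\in N_i$, the complement of the fixed set is $\{f_i>0,\ sy_i\ne y_i\}$, which is disconnected. This proves (1).

### Part (2)

Apply Theorem A, with the notation of Section 5.

**The section.** Put $K=N_{x_0}$, and let $\Sigma$ be the component of $M^K$ containing $x_0$. It is a closed totally geodesic submanifold. It contains $C$, by (5.1), (5.2) and the connectedness of $C\cong M/G$.

Let $J$ be the set of $i$ for which $N_i$ has a fixed point in $M$. These indices are spherical. For $i\in J$ put $\sigma_i=s_{o_i}\in N_i$, and let $W'=W\times\prod_{i\in J}\langle\sigma_i\rangle$.

The group $W'$ centralizes $K$. Each $\sigma_i$ fixes a point of $C$, because $M^{N_i}$ is $G$-invariant. Each Coxeter generator of $W$ fixes an $N$-orbit in $\overline Q$ pointwise, so it also fixes a point of $C$. Hence $W'$ preserves $\Sigma$.

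The stabilizer of $x_0$ in $W'$ is trivial. So $W'$ acts effectively and properly on $\Sigma$. The elements of $R_0$ and the $\sigma_i$ are reflections of $\Sigma$, whose halves are the intersections of $\Sigma$ with their halves in $M$.

On $\Sigma$ we have $\pi_i\in\{o_i,0,-o_i\}$ for $i\in J$. For $i\notin J$ we have $\pi_i=o_i$, by continuity. By (5.2) and Proposition 4(3), $C$ is a closed chamber of $W'$ in $\Sigma$.

**The warping functions.** Define the smooth map
$$\Psi:\Sigma\times\prod Y_i\to M,\qquad \Psi(p,nx_0)=np.$$
The pullback of the metric is $N$-invariant. At $(p,x_0)$ it is given, relative to $g_\Sigma+\sum g_i$, by a symmetric operator commuting with $K$. The normal vector of each standard reflection in $K$ is an eigenvector of this operator, and non-orthogonal eigenvectors have the same eigenvalue. Irreducibility of the stabilizers in the models gives
$$\Psi^*g=g_\Sigma+\sum h_ig_i\tag{6.1}$$
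with smooth functions $h_i\ge0$ on $\Sigma$. In particular $\Sigma$ is orthogonal to the orbits.

By (5.1), $h_i$ vanishes exactly at the points fixed by $N_i$. It is invariant under $W$ and under $\sigma_j$ for $j\ne i$, since these isometries commute with $N_i$. For $i\notin J$ put $f_i=\sqrt{h_i}$.

Let $i\in J$, and choose a unit vector $\alpha\perp o_i$. Let $\xi$ be the Killing field on $M$ of the rotation in $N_i$ that turns $o_i$ towards $\alpha$ at unit speed. Let $\nu$ be the unit normal of the hypersurface $M^{s_\alpha}$ pointing into $H_\alpha$.

The reflection $s_\alpha\in K$ fixes $\Sigma$ and reverses $\xi$. So along $\Sigma$ we have $\xi=f_i\nu$, where $f_i$ is smooth and $f_i^2=h_i$. By Lemma 8, $f_i>0$ where $\pi_i=o_i$, and the zero set of $f_i$ is $\Sigma^{\sigma_i}$. The group $W'$ preserves $\nu$ by Lemma 2(c). The element $\sigma_i$ reverses $\xi$, while $W$ and the other $\sigma_j$ preserve it. So $f_i$ has the required symmetries.

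Let $f_i(p)=0$. Then $\sigma_i$ and $s_\alpha$ act on $T_pM$ as distinct commuting linear reflections, with unit normals $e\in T_p\Sigma$ and $\nu$. Both negate the skew map $(\nabla\xi)_p$, so $(\nabla\xi)_p=\lambda\,e\wedge\nu$. The flow of $\xi$ has least period $2\pi$, and isometries fixing $p$ are determined by their differentials. Hence $|\lambda|=1$. Therefore
$$df_i(u)=\langle\nabla_u\xi,\nu\rangle=\pm\langle u,e\rangle\qquad(u\in T_p\Sigma),$$
and $|df_i|=1$ at $p$. We have obtained warping data.

**The isometry.** We have
$$\Sigma_+=WC=\{x\in M:\pi_i(x)\in\{o_i,0\}\text{ for all }i\},$$
and this set meets each $N$-orbit once. By (5.1), $\Psi$ induces an equivariant continuous bijection $\widehat M\to M$. The quotient map $G\times C\to M$ factors continuously through it, so it is a homeomorphism.

By (6.1), it is a Riemannian isometry off the fixed sets of the $N_i$. On both sides these form a finite union of closed submanifolds of codimension at least two, and removing them does not change distances. So the homeomorphism preserves distances, and it is a smooth isometry by [MS].

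Finally, the inclusion $\Sigma\to M$ and the projection $M\to\Sigma_+\subset\Sigma$ do not increase distances. They induce mutually inverse maps between $\Sigma/W'$ and $M/G$, which are therefore isometries. ∎

## 7. The corollaries

*Proof of Corollary C.* Apply Theorem A to $\overline\Gamma$. If $k=0$, then $\Gamma=\overline\Gamma$ is a discrete Coxeter group.

Otherwise choose a geodesic in $Y_1$ perpendicular to the hyperplane of a standard reflection. The standard reflections in hyperplanes perpendicular to this geodesic generate a closed subgroup isomorphic to $\mathbb R\rtimes O(1)$ or $O(2)$.

Apply Theorem B to this subgroup. It is one-dimensional with two components, so its data have trivial $W$ and a single one-dimensional model. Thus $M$ is $\Sigma\times\mathbb R$, $\Sigma\times S^1$, or the spin of $\Sigma_+$.

Conversely, use product metrics on $B\times\mathbb R$ and $B\times S^1$. If $\partial B\ne\emptyset$, let $\Sigma$ be the double of $B$, with a symmetric metric that is a product near $\partial B$. Let $f$ be a smooth odd function that is positive on the interior of $B$ and equals the signed distance near $\partial B$. Theorem B(1) with the model $(O(2),S^1)$ gives the required metric on the spin. ∎

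*Proof of Corollary D.* The lifts of elements of $G$ to the universal cover form a closed isometry group $\widetilde G$. Each weak reflection in $G$ lifts to a weak reflection, which is dissecting by [AKLM, 2.8]. Conversely, each reflection in $\widetilde G$ covers a weak reflection.

By Theorem A, the closure of the group generated by the reflections in $\widetilde G$ is a product $W\times\prod N_i$, and it is generated by those reflections. Its image in $G$ is the subgroup in question. ∎
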